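# A short proof of Brieussel's amenability theorem for directed groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brieussel proved that a group with property $\mathcal{DP}$ is amenable if its directed subgroup is amenable and its valencies satisfy $d_i/\log i\to0$. We give a proof of less than a page, based on one inner product computation, which needs only $\sum 1/d_i=\infty$. An independent appendix shows that this condition is optimal, answering a question of Brieussel in the negative.

## 1. Introduction

Following [Br2, Definition 4.1], a group $\Gamma_0$ has **property $\mathcal{DP}$** if it is the first term of a sequence of groups $(\Gamma_i)_{i\ge0}$ satisfying the following for all $i$.

1. $\Gamma_i$ is generated by a finite subgroup $A_i$ and a finitely generated subgroup $H_i$. The group $A_i$ acts transitively on $\{1,\dots,d_i\}$, where $d_i\ge2$.
2. $\Gamma_i$ is identified with the wreath product $\Gamma_{i+1}^{\,d_i}\rtimes A_i$, the subgroup $A_i$ being the right-hand factor.
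3. Every $h\in H_i$ has the form
$$h=(h',a_2,\dots,a_{d_i})\rho,\qquad h'\in H_{i+1},\quad a_t\in A_{i+1},\quad \rho\in A_i,\quad \rho(1)=1. \tag{1}$$

We write actions on the left. No action is assumed to be faithful.

**Theorem 1.** *If $\Gamma_0$ has property $\mathcal{DP}$, $H_0$ is amenable and $\sum_i 1/d_i=\infty$, then $\Gamma_0$ is amenable.*

If $d_i/\log i\to0$, then $d_i\le i$ for large $i$, so the series diverges. Theorem 1 therefore contains the main theorem of [Br2] (Theorem 1.1 there).

### Previous proofs

*Random walks.* For bounded valency, amenability of directed groups was proved by Brieussel [Br1], and that of bounded automata groups by Bartholdi, Kaimanovich and Nekrashevych [BKN]. Both use the method of Bartholdi and Virág [BV]; see also [AAMV].

*Følner sets.* The proof in [Br2] defines finite sets recursively, characterises their interiors by induction, and counts them. It then analyses the nonlinear recursion $1-\varepsilon'=(1-\varepsilon)/(1-\varepsilon^{d})$, which is the source of the sublogarithmic hypothesis.

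*Recurrence.* Juschenko, Nekrashevych and de la Salle [JNS, Theorem 3.1] gave a general amenability criterion for groups of homeomorphisms, which is now the standard route to such results. It can be used here when $\Gamma_0$ acts faithfully on the associated rooted tree, and the Nash-Williams recurrence test then leads to the same series $\sum1/d_i$. This route requires control of the groups of germs and recurrence of the Schreier graphs. It also requires the criterion itself, whose proof passes through capacities, invariant means on configuration spaces, and amenability of stabilisers.

### What is new

The main contribution is the proof in Section 2. It is complete as it stands, and uses nothing beyond the characterisation of amenability by almost invariant vectors. We lift a vector from $\ell^2(\Gamma_{i+1})$ to $\ell^2(\Gamma_i)$ so that its displacement by $H$ is unchanged, while its squared distance to the $A$-invariant vectors is multiplied by exactly $1-1/d_i$.

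The shape of the lift is suggested by Brieussel's sets, of which our vectors are weighted versions. The weights make the recursion linear and remove the counting. Tensor products serve as almost invariant vectors in [JM] and [JNS], and test functions built from a wreath recursion appear in [SZ]. The factor $1-1/d$ also occurs in the random walk proofs.

There are two complements, neither of which is needed for Theorem 1. Section 3 extracts Følner sets from the proof. The appendix proves the following converse, which I have not found in the literature. It answers [Br2, Question 4.5] negatively.

**Theorem 2.** *For every sequence of integers $d_i\ge2$ with $\sum_i1/d_i<\infty$, there is a non-amenable group with property $\mathcal{DP}$, valencies $(d_i)$, and $H_0$ finite.*

## 2. Proof of Theorem 1

A group $G$ acts on $\ell^2(G)$ by $(gf)(x)=f(g^{-1}x)$. Recall that $G$ is amenable if and only if, for every finite subset $S$ of a given generating set and every $\varepsilon>0$, some unit vector $v\in\ell^2(G)$ satisfies $\|sv-v\|\le\varepsilon$ for all $s\in S$. When $G$ is amenable, $v$ can be taken to be the normalised indicator of a Følner set [BHV, Appendix G].

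Let $P_i=|A_i|^{-1}\sum_{a\in A_i}a$, the orthogonal projection of $\ell^2(\Gamma_i)$ onto the $A_i$-invariant vectors. For $d=d_i$ and $f_1,\dots,f_d\in\ell^2(\Gamma_{i+1})$, define $f_1\otimes\dots\otimes f_d\in\ell^2(\Gamma_i)$ by
$$(x_1,\dots,x_d)\sigma\ \longmapsto\ |A_i|^{-1/2}f_1(x_1)\cdots f_d(x_d).$$
Inner products of such vectors are computed factor by factor. The subgroup $\Gamma_{i+1}^{\,d}$ acts on them factor by factor, and $A_i$ permutes the factors.

Fix a finite set $S\subset H_0$ and $\varepsilon>0$. Since $\sum1/d_i=\infty$, we can choose $n$ with $\prod_{i<n}(1-1/d_i)\le\varepsilon^2/4$.

**The vectors.** The map $h\mapsto h'$ in (1) is a homomorphism $H_i\to H_{i+1}$, because $\rho(1)=1$. Write $h_i$ for the image of $h\in H_0$ in $H_i$. The image of $H_0$ in $H_n$ is amenable, so it supports a nonnegative, finitely supported unit vector $v_n\in\ell^2(\Gamma_n)$ with $\|h_nv_n-v_n\|\le\varepsilon$ for all $h\in S$. For $i=n-1,\dots,0$, define
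$$u_{i+1}=\frac{P_{i+1}v_{i+1}}{\|P_{i+1}v_{i+1}\|},\qquad v_i=v_{i+1}\otimes u_{i+1}\otimes\dots\otimes u_{i+1}.$$
Inductively, these are nonnegative unit vectors, so the denominators do not vanish.

**Almost invariance under $S$.** Write $h_i$ in the form (1). The element $\rho$ only permutes the copies of $u_{i+1}$, and each $a_t$ fixes $u_{i+1}$. Hence
$$h_iv_i-v_i=(h_{i+1}v_{i+1}-v_{i+1})\otimes u_{i+1}\otimes\dots\otimes u_{i+1}.$$
It follows that $\|hv_0-v_0\|=\|h_nv_n-v_n\|\le\varepsilon$ for all $h\in S$.

**Almost invariance under $A_0$.** A proportion $1/d_i$ of the elements $a\in A_i$ fix the point $1$, and these fix $v_i$. Every other $a$ moves the factor $v_{i+1}$ to another position, so that
$$\langle av_i,v_i\rangle=\langle u_{i+1},v_{i+1}\rangle^2=\|P_{i+1}v_{i+1}\|^2 .$$
Averaging over $a$ gives
$$\|P_iv_i\|^2=\langle P_iv_i,v_i\rangle=\frac1{d_i}+\Big(1-\frac1{d_i}\Big)\|P_{i+1}v_{i+1}\|^2 .$$
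Equivalently,
$$1-\|P_iv_i\|^2=\Big(1-\frac1{d_i}\Big)\big(1-\|P_{i+1}v_{i+1}\|^2\big). \tag{2}$$
Therefore
$$\|v_0-P_0v_0\|^2=1-\|P_0v_0\|^2\le\prod_{i<n}\Big(1-\frac1{d_i}\Big)\le\frac{\varepsilon^2}4,$$
and $\|av_0-v_0\|\le2\|v_0-P_0v_0\|\le\varepsilon$ for all $a\in A_0$.

Thus every element of $A_0\cup S$ moves $v_0$ by at most $\varepsilon$. Since $A_0\cup H_0$ generates $\Gamma_0$, this group is amenable. ∎

## 3. Følner sets

The function $v_0$ is explicit and finitely supported, and the usual level set argument turns it into a Følner set. Put $F_\lambda=\{x: v_0(x)^2>\lambda\}$. Then $\int_0^\infty|F_\lambda|\,d\lambda=1$, and by Cauchy–Schwarz
$$\int_0^\infty|sF_\lambda\,\triangle\, F_\lambda|\,d\lambda=\|(sv_0)^2-v_0^2\|_1\le2\|sv_0-v_0\|.$$
So one of the finitely many nonempty sets $F=F_\lambda$ satisfies
$$\sum_{s\in A_0\cup S}\frac{|sF\,\triangle\, F|}{|F|}\le2\sum_{s\in A_0\cup S}\|sv_0-v_0\|.$$

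For example, suppose that $\Gamma_i$, $A_i=A$, $H_i=H$ and $d_i=d$ do not depend on $i$, and that $H$ is finite. This is the case for the alternate mother group of [Br2]. Take $S=H$, and let $v_n$ be the normalised indicator of $H$. Then $v_0$ is $H$-invariant, and by (2) the set $F$ has relative boundary $O\big((1-1/d)^{n/2}\big)$.

The sizes $N_i=|\operatorname{supp}v_i|$ satisfy $N_i\le(|A|N_{i+1})^d$. Hence $|A|^2N_i\le(|A|^2N_{i+1})^d$, and $|F|\le(|A|^2|H|)^{d^n}$. For $r\ge1$ we thus obtain sets with relative boundary at most $1/r$ and size at most
$$\exp(Cr^{\gamma}),\qquad \gamma=\frac{2\log d}{\log\frac d{d-1}}.$$
The bound for the sets of [Br2] is doubly exponential in a power of $r$. Our exponent $\gamma$ is the one given by the random walk estimates in [Br2, Remark 3.4].

## Appendix. The condition is optimal

We prove Theorem 2 by constructing groups in which (2) essentially cannot be improved. For a finite group $K$, let $P_K$ denote averaging over $K$ in a unitary representation. "Bounded" means bounded by an absolute constant. Put $B=\mathrm{Alt}(5)$. We use one published result, in its formulation by Kazhdan constants.

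**Kassabov's theorem** [K, Theorem 2]. *There are constants $L,c>0$ and generating sets $S_n$ of $\mathrm{Alt}(n)$, with $|S_n|\le L$, such that $\max_{s\in S_n}\|s\xi-\xi\|\ge c\|\xi\|$ for every vector $\xi$ of every unitary representation of $\mathrm{Alt}(n)$ without nonzero invariant vectors.*

**Lemma 3.** *There are constants $m\in\mathbb N$ and $q<1$ with the following property. For every $n\ge5$, there are homomorphisms $\theta_1,\dots,\theta_m:B\to\mathrm{Alt}(n)$ whose images $B_1,\dots,B_m$ generate $\mathrm{Alt}(n)$ and satisfy $\|P_{B_m}\cdots P_{B_1}\|\le q$ in every nontrivial irreducible unitary representation.*

*Proof.* Call an element of $\mathrm{Alt}(n)$ *good* if it lies in a homomorphic image of $B$. A product of $2r$ disjoint transpositions with $r\le\lfloor n/5\rfloor$ is good: let $B$ act diagonally on $r$ disjoint $5$-element sets. Since $\lfloor n/4\rfloor\le2\lfloor n/5\rfloor$, every even $x$ with $x^2=e$ is a product of two good elements.

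Every permutation can be written as $xy$ with $x^2=y^2=e$. If $x$ and $y$ are both odd, then $xy=x_0(\tau\tau')y_0$, where $\tau,\tau'$ are transpositions and $x_0,y_0$ are even with square $e$. The element $\tau\tau'$ moves at most four points, so it is good. Thus every element of $S_n$ is a product of five good elements. Choose a homomorphism for each of these factors, and add trivial homomorphisms to reach $m=5\lceil L\rceil$.

Given a unit vector $\xi_0$ in a nontrivial irreducible representation, put $\xi_j=P_{B_j}\xi_{j-1}$ and
$$\eta^2=1-\|\xi_m\|^2=\sum_j\|\xi_j-\xi_{j-1}\|^2,\qquad\eta\ge0.$$
Then $\|\xi_0-\xi_j\|\le m\eta$, so each element of $B_j$ moves $\xi_0$ by at most $2m\eta$. Kassabov's theorem gives $c\le10m\eta$. Take $q=\sqrt{1-(c/(10m))^2}$. ∎

### The groups

We may discard finitely many terms of $(d_i)$. Indeed, an example starting at index $i+1$ extends to index $i$ on setting
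$$A_i=\mathrm{Sym}(d_i),\qquad \Gamma_i=\Gamma_{i+1}^{\,d_i}\rtimes A_i,\qquad H_i=H_{i+1}\times A_{i+1}^{\,d_i-1}.$$
Since $d_i\to\infty$, we may therefore assume that all $d_i$ exceed any given absolute constant. For now, assume $d_i\ge m+5$.

Let $A_i=\mathrm{Alt}(d_i)$. For a given $i$, write $d=d_i$ and $k=\lfloor d/(m+5)\rfloor$, and let $\theta_j:B\to B_j\le A_{i+1}$ be as in Lemma 3. Choose disjoint $k$-element subsets $T_1,\dots,T_m$ of $\{2,\dots,d\}$, and call the other points of $\{2,\dots,d\}$ *idle*. There are at least $5k-1\ge2k+2$ idle points. Put $\alpha_{i,t}=\theta_j$ for $t\in T_j$, and let $\alpha_{i,t}$ be the trivial homomorphism for idle $t$.

Consider the rooted tree with valencies $d_i,d_{i+1},\dots$, on which $A_i$ acts by permuting the subtrees below the root. The recursion
$$\beta_i(b)=\big(\beta_{i+1}(b),\alpha_{i,2}(b),\dots,\alpha_{i,d_i}(b)\big),\qquad b\in B,$$
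defines an action $\beta_i$ of $B$ on this tree. Let $H_i=\beta_i(B)$ and $\Gamma_i=\langle A_i,H_i\rangle\le\Gamma_{i+1}^{\,d_i}\rtimes A_i$. Word length in $\Gamma_i$ refers to the generating set $A_i\cup H_i$.

**Lemma 4.** *Every element of $B_j^{\,d}$ lies in $\Gamma_i$ and has bounded word length.*

*Proof.* Write $x_T$ for the element with $x$ in the coordinates of $T$ and $e$ elsewhere. Let $T\subset T_j$, and choose disjoint sets $U,V$ of $|T|$ idle points each. There is a $\sigma\in A_i$ that exchanges $T$ with $U$ and fixes all other non-idle points, including $1$; two spare idle points correct the parity. For $x=\theta_j(b)$ we have
$$\beta_i(b)\,\sigma\beta_i(b)^{-1}\sigma^{-1}=x_T\,x_U^{-1}.$$
Likewise, $y_T\,y_V^{-1}$ has length at most $4$ for $y\in B_j$. The commutator of these two elements is $[x,y]_T$.

As $B$ is finite and perfect, $x_T$ has bounded length for every $x\in B_j$. Conjugation by $A_i$ extends this to every $T\subset\{1,\dots,d\}$ with $|T|\le k$. Every element of $B_j^{\,d}$ is a product of at most $60\lceil d/k\rceil\le120(m+5)$ such elements. ∎

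In particular, $\Gamma_i$ contains $K=A_{i+1}^{\,d}$. It then contains each $(\beta_{i+1}(b),e,\dots,e)$, and hence, by transitivity of $A_i$, all of $\Gamma_{i+1}^{\,d}$. So property $\mathcal{DP}$ holds.

**Lemma 5.** *There is an absolute constant $\kappa\in(0,1]$ such that $\|w-P_iw\|^2\ge\kappa\|w\|^2$ for every $H_i$-invariant $w\in\ell^2(\Gamma_i)$ with $P_Kw=0$.*

*Proof.* Let $R_j$ be averaging over $B_j^{\,d}$. The space $\ker P_K$ is an orthogonal sum of nontrivial irreducible representations of $K$. Each is a tensor product of irreducible representations of $A_{i+1}$, at least one of them nontrivial, and $R_m\cdots R_1$ acts on it as the tensor product of the operators $P_{B_m}\cdots P_{B_1}$. By Lemma 3, $\|R_m\cdots R_1w\|\le q\|w\|$. Hence
$$(1-q)\|w\|\le\|w-R_m\cdots R_1w\|\le\sum_j\|w-R_jw\|.$$
Each element of $A_i\cup H_i$ moves $w$ by at most $2\|w-P_iw\|$. By Lemma 4, the last sum is therefore at most a bounded multiple of $\|w-P_iw\|$. ∎

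### The reverse recursion

Assume from now on that $d_i>3/\kappa$ for all $i$. For an integer $\ell\ge1$, let $\delta_i(\ell)$ be the infimum of $\|v-P_iv\|^2$ over the $H_i$-invariant unit vectors supported in the ball of radius $\ell$ of $\Gamma_i$.

**Lemma 6.** $\displaystyle\ \delta_i(2\ell)\ge\min\Big\{\frac\kappa2,\ \Big(1-\frac3{\kappa d_i}\Big)\delta_{i+1}(\ell)\Big\}.$

*Proof.* Let $v$ be an $H_i$-invariant unit vector supported in the ball of radius $2\ell$. Let $p_t$ be averaging over the copy of $A_{i+1}$ in coordinate $t$, and put
$$Q=p_2\cdots p_d,\qquad y=(1-p_1)Qv,\qquad w=v-Qv.$$
Then $y\perp w$ and $y+w=(1-P_K)v$. We make three observations.

First, $H_i$ commutes with $Q$, so $w$ is $H_i$-invariant. Also $P_Kw=0$, so Lemma 5 applies to $w$.

Second, $Qv$ is invariant under $H_i$ and under $\{e\}\times A_{i+1}^{\,d-1}$, hence under $H_{i+1}$ acting in the first coordinate. A shortest word of length at most $2\ell$ has at most $\ell$ letters from $H_i$, so its first coordinate has length at most $\ell$ in $\Gamma_{i+1}$. The operator $Q$ does not change first coordinates. Thus, for fixed $x_2,\dots,x_d,\sigma$, the function $x_1\mapsto Qv\big((x_1,\dots,x_d)\sigma\big)$ is $H_{i+1}$-invariant and supported in the ball of radius $\ell$. Summing over these functions gives
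$$\|y\|^2\ge\delta_{i+1}(\ell)\,\|Qv\|^2.$$

Third, if $a\in A_i$ and $a(1)\ne1$, then $p_1$ fixes $ay$ and annihilates $y$, so $ay\perp y$. Averaging $\langle ay,y\rangle$ over $A_i$ gives $\|P_iy\|^2\le\|y\|^2/d$.

Since $P_K$ commutes with $P_i$, these observations yield
$$\begin{aligned}
\|v-P_iv\|^2&\ge\|(1-P_i)(y+w)\|^2\\
&=\|y-P_iy\|^2+\|w-P_iw\|^2-2\operatorname{Re}\langle P_iy,w\rangle\\
&\ge\Big(1-\frac1d\Big)\|y\|^2+\kappa\|w\|^2-\frac2{\sqrt d}\|y\|\,\|w\|\\
&\ge\Big(1-\frac3{\kappa d}\Big)\delta_{i+1}(\ell)\,\|Qv\|^2+\frac\kappa2\|w\|^2.
\end{aligned}$$
The last step uses $\frac2{\sqrt d}\|y\|\|w\|\le\frac2{\kappa d}\|y\|^2+\frac\kappa2\|w\|^2$ and $\kappa\le1$. Since $\|Qv\|^2+\|w\|^2=1$, the lemma follows. ∎

*Proof of Theorem 2.* The group $H_i$ is nontrivial and fixes the first level of the tree, so $A_i\cap H_i=\{e\}$. An $H_i$-invariant function supported in $A_i\cup H_i$ is therefore a multiple of the indicator of $H_i$. This gives $\delta_i(1)=1-1/|A_i|\ge\kappa/2$. By Lemma 6, for all $n$,
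$$\delta_0(2^n)\ge\frac\kappa2\prod_{i\ge0}\Big(1-\frac3{\kappa d_i}\Big)>0,$$
where positivity follows from $\sum1/d_i<\infty$.

If $\Gamma_0$ were amenable, we could average the indicators of Følner sets over the finite group $H_0$ and normalise. This would give finitely supported $H_0$-invariant unit vectors $v$ with $\|v-P_0v\|\to0$, contradicting the bound above. ∎
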